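# Sharp limits on the light antiquark asymmetry generated by Pauli exchange in gluon splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of the Pauli principle on gluon splitting in the proton, hitherto represented by a fitted term in the splitting function, is derived from the antisymmetry of the five-quark state. For any valence wave function, the antiquark distributions are a sum of six permutation matrix elements with fixed colour weights. When the valence quarks form an isospin-projected independent-particle state, $\bar d/\bar u$ can be maximised exactly over all orbitals and all pair-creation amplitudes. The maximum is $1.377$. It falls to $17/13$ if helicity is conserved and to $8/7$ in an SU(6)-symmetric proton. Each limit is optimal and survives leading-order evolution. Reproducing the measured Gottfried defect then requires a five-quark probability of at least $74(8)\%$, and is impossible in the SU(6) case. A scalar-diquark example shows that correlated valence quarks can exceed the limits.

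---

**1. Introduction.** The proton has no valence antiquarks, so any difference between its $\bar d$ and $\bar u$ distribution functions (DFs) must be generated by strong-interaction dynamics. The difference is large. Drell-Yan experiments give $\int_0^1dx\,[\bar d-\bar u]=0.118(12)$ [1], and values of $\bar d/\bar u$ between $1.3$ and $1.7$ on $0.13<x<0.45$ [2]. Proposed explanations include the pion cloud [3,4], distortion of the Dirac sea by the confining field [5], and chiral mixing with five-quark states [6]. The oldest is that of Field and Feynman [7]: two valence $u$-quarks should obstruct the creation of $u\bar u$ pairs more than one $d$-quark obstructs $d\bar d$.

Chang, Gao and Roberts [8] built this idea into a unified description of proton DFs. They calculated valence DFs from a quark+diquark amplitude at a hadron scale $\zeta_{\cal H}$ and found that pseudovector diquarks are needed to describe $F_2^n/F_2^p$ [9]. They then reproduced the antiquark data by evolving with

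$$
P_{f\leftarrow g}(z)\to P_{f\leftarrow g}(z)+\frac{\sqrt3\,(1-2z)\,{\sf g}_f}{1+(\zeta/\zeta_{\cal H}-1)^2}\,,\qquad {\sf g}_d=-{\sf g}_u=0.4(1)\,. \tag{1}
$$

The form of this term was assumed, and its sign and strength were fitted. Subsequent studies retain it, with ${\sf g}_d=0.34$ [10–12].

Direct calculations are few. Ross and Sachrajda found that identical-quark interference in two-loop evolution is very small [13]. Donoghue and Golowich [14], and later Steffens and Thomas [15], antisymmetrised the five-quark states of an SU(6) bag proton for two spin couplings, finding that $u\bar u$ is typically favoured. Their results contain asymmetries of both signs, however. They do not determine how large a $\bar d$ excess could be obtained with another gluon propagator, vertex or valence wave function. These elements are least certain at the infrared scales where the effect is generated, so that is the question on which the mechanism depends.

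Herein, we answer it for *primary* splitting, *viz.* the creation of one colour-octet pair by a valence quark, with no further partons present. This includes the whole antiquark distribution at ${\rm O}(\alpha_s^2)$. We derive the exchange terms for an arbitrary valence wave function, and then obtain their exact maximum effect in every independent-particle proton.

**2. Antiquark distributions.** Let $\mathfrak h$ be the space of momentum and helicity states of one quark. A valence proton has colour wave function $\epsilon_{123}/\sqrt6$. Its remaining wave function, $\psi$, is a symmetric unit vector in three copies of $\mathfrak h\otimes\mathbb C^2_{\rm flavour}$.

Fix the antiquark's flavour, $\bar f$, and its momentum and helicity, $p$. Label the emitter by 3, the sea quark by 4, and the antiquark by $\bar5$. Before antisymmetrisation, the amplitude is the product of

$$
\Psi_f=(F_p)_{3\to34}\,\psi\otimes|f\rangle_4\,,\qquad 
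{\cal C}=T_3^a\,T^a_{4\bar5}\,\epsilon_{123}/\sqrt6\,. \tag{2}
$$

The linear map $F_p:\mathfrak h\to\mathfrak h\otimes\mathfrak h$ contains the coupling, gluon propagator, vertices, energy denominators and regulators. We assume only that it is flavour independent and acts on the emitter alone. The latter holds when valence quarks are dressed independently, as in parton evolution. It also holds in mean-field perturbation theory, where spectator energies cancel from the denominators.

Any of the three quarks may emit, so the Fock state is $(3/\sqrt6)\sum(\Psi_f{\cal C})\,b_1^\dagger b_2^\dagger b_3^\dagger b_4^\dagger d_5^\dagger|0\rangle$. Its squared norm is

$$
N_f(p)=\tfrac32\sum_{\pi\in S_4}{\rm sgn}\,\pi\;\langle{\cal C}|\pi|{\cal C}\rangle\,\langle\Psi_f|\pi|\Psi_f\rangle\,. \tag{3}
$$

Summing $N_f(p)$ over the antiquark's helicity and transverse momentum gives its DF, up to a wave function normalisation common to both flavours.

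For massless quarks and an on-shell emitter, $F_p$ follows from the light-front rules [16]. Let the daughters have momentum fractions $x_i$ and complex velocities $v_i=(k_i^1+ik_i^2)/x_i$. Define

$$
x_g=x_4+x_5,\quad z=\frac{x_3}{x_3+x_g},\quad z_{4,5}=\frac{x_{4,5}}{x_g},\quad V=z_4v_4+z_5v_5-v_3,\quad W=v_4-v_5 .
$$

The gluon virtuality is $-zx_g^2|V|^2$. Adding the instantaneous interaction to the two transverse polarisations gives, up to an overall phase,

$$
F_{++}=\frac{4g^2}{x_g^2{\cal D}}\Big[1-\frac{z_4W}{2zV}+\frac{z_5\bar W}{2\bar V}\Big],\qquad
F_{+-}=\frac{4g^2}{x_g^2{\cal D}}\Big[1+\frac{z_5W}{2zV}-\frac{z_4\bar W}{2\bar V}\Big], \tag{4}
$$

where ${\cal D}=zx_g|V|^2+x_gz_4z_5|W|^2$. The subscripts are the emitter and sea-quark helicities, and reversing both conjugates $F$. On $|V|\ll|W|$, Eq. (4) yields the product of the standard $q\to g$ and $g\to q$ splitting functions. None of the limits below relies on this perturbative form.

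**3. Colour and exchange.** Write $P_{ij}$ for a transposition, and define

$$
E_4=\epsilon_{123}\,\delta_{4\bar5}/\sqrt{18}\,,\qquad E_l=-P_{l4}E_4\quad(l=1,2,3)\,.
$$

These vectors satisfy ${\rm sgn}\,\pi\;\pi E_l=E_{\pi(l)}$ and $\langle E_l|E_m\rangle=(4\delta_{lm}-1)/3$, whence $\sum_lE_l=0$. The colour Fierz identity then gives

$$
{\cal C}=-\frac{3E_3+E_4}{\sqrt{12}}=\frac{E_1+E_2-2E_3}{\sqrt{12}}
\quad\Rightarrow\quad
{\rm sgn}\,\pi\,\langle{\cal C}|\pi|{\cal C}\rangle=\tfrac19\,c\cdot\pi c\,,\quad c=(1,1,-2,0)\,. \tag{5}
$$

Both $c$ and $\Psi_f$ are invariant under $P_{12}$. Hence, a term in Eq. (3) depends only on the positions to which $\pi$ sends $(3,4)$. With $j=1,2$, the values of $c\cdot\pi c$ are:

| $(3,4)$ | $(4,3)$ | $(j,4)$ | $(3,j)$ | $(4,j)$, $(j,3)$ | $(1,2)$, $(2,1)$ |
|---|---|---|---|---|---|
| $6$ | $2$ | $-3$ | $5$ | $-1$ | $-4$ |

Each ordered pair of positions is produced by two permutations, so

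$$
3N_f=6I-6Q+2S_f+10R_f-4C_f-8J_f\,. \tag{6}
$$

Here, $I,Q,S_f,R_f,C_f,J_f$ are the real parts of the expectation values in $\Psi_f$ of $1$, $P_{13}$, $P_{34}$, $P_{14}$, $P_{13}P_{34}$, $P_{13}P_{24}$.

These terms can be expressed through $\psi$ alone. Write $F_p=\sum_sL^s\otimes|s\rangle$, where $s$ runs over an orthonormal basis of $\mathfrak h$ and $L^s$ maps the emitter into the recoiling quark. Let $e_{st}=|s\rangle\langle t|$ and let $\Pi^f$ project onto flavour $f$. Contracting the fourth quark, with $s,t$ summed and expectation values taken in $\psi$:

$$
\begin{aligned}
I&=\langle (L^{s\dagger}L^s)_3\rangle\,,& Q&=\langle L_1^{s\dagger}L_3^s\rangle\,,\\
S_f&=\langle(\Pi^fL^{t\dagger}e_{st}L^s)_3\rangle\,,& R_f&=\langle(\Pi^fe_{st})_1(L^{t\dagger}L^s)_3\rangle\,,\\
C_f&={\rm Re}\,\langle(\Pi^fL^{t\dagger}e_{st})_1L_3^s\rangle\,,\quad& J_f&=\langle L_1^{t\dagger}(\Pi^fe_{st})_2L_3^s\rangle\,.
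\end{aligned} \tag{7}
$$

Equations (6) and (7) hold for any valence wave function and contain no blocking parameter.

Three features are notable.

(*i*) If $F_p$ leaves the emitter's state unchanged, then $\Psi_f$ is symmetric in $1,2,3$ and the five-quark state vanishes, because $c_1+c_2+c_3=0=c_4$. This expresses colour neutrality.

(*ii*) $S_f$ is the interference studied in Ref. [13].

(*iii*) $R_f$ describes exchange of the sea quark with a spectator, the effect envisaged in Ref. [7]. For a colour-singlet pair, ${\cal C}\propto E_4$, its weight relative to $I$ would be $-2/3$. For a gluon, it is $+5/3$. The sea quark mostly inherits the emitter's colour, so it is antisymmetric in colour with each spectator, and exchange acts on the remaining variables as it would for bosons. This accounts for the $\bar u$ excess found in Refs. [14,15].

**4. Independent-particle valence states.** In a Hartree baryon, all three quarks occupy one state $\phi=\phi_u\otimes u+\phi_d\otimes d$, as in the large-$N_c$ picture [17]. The vectors $\phi_u,\phi_d$ span at most two dimensions of $\mathfrak h$. Since

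$$
{\rm Sym}^3(\mathbb C^2\otimes\mathbb C^2)=(\tfrac32,\tfrac32)\oplus(\tfrac12,\tfrac12)\,,
$$

the proton component of $\phi^{\otimes3}$ is a doublet with respect to that span. One may therefore choose orthonormal orbitals $\uparrow,\downarrow\,\in\mathfrak h$ such that it reads

$$
\chi=\frac1{\sqrt{18}}\sum_{j,k=1}^3(3\delta_{jk}-1)\,\big|\,{\downarrow}\text{ at }j,\ d\text{ at }k\,\big\rangle\,, \tag{8}
$$

with $\uparrow$ and $u$ in all other positions.

We call any such state, or statistical mixture of such states, an *independent-particle proton*. The two orbitals are arbitrary and may differ in shape. An unpolarised *SU(6) proton* is the equal mixture of $\chi$ and its partner with $\uparrow\leftrightarrow\downarrow$.

Let $\Pi^{\uparrow,\downarrow}$ project onto the orbitals and $\sigma^+=|{\uparrow}\rangle\langle{\downarrow}|=(\sigma^-)^\dagger$. Listing $f=(u,d)$, Eq. (8) gives

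$$
\begin{aligned}
18\langle(\Pi^f\Pi^\uparrow)_1\rangle&=(10,2)\,,&
18\langle(\Pi^f\Pi^\downarrow)_1\rangle=18\langle(\Pi^f\Pi^\downarrow)_1\Pi_3^\uparrow\rangle&=(2,4)\,,\\
18\langle(\Pi^f\Pi^\uparrow)_1\Pi_3^{\uparrow,\downarrow}\rangle&=(5,1)\,,&
18\langle(\Pi^f\sigma^\pm)_1\sigma_3^\mp\rangle&=-(1,2)\,,\\
18\langle\sigma_1^\pm\Pi_2^f\sigma_3^\mp\rangle&=(-4,1)\,.
\end{aligned} \tag{9}
$$

Any matrix element that requires two $\downarrow$ quarks vanishes.

This class can accommodate realistic flavour dependence. Consider orbitals of opposite helicity and common transverse profile, with

$$
\uparrow\;\propto(p^+)^{3/5}{\rm e}^{-\lambda p^+},\qquad \downarrow\;\propto(p^+)^{2/5}{\rm e}^{-\lambda p^+}. \tag{10}
$$

Each term in $\chi$ factorises into a function of the total momentum, $P^+$, and a function of the fractions $x_i$. The fractions have a Dirichlet distribution with parameters $(11/5,11/5,9/5)$. Consequently,

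$$
\langle x\rangle_u=\tfrac{64}{93}=0.688\,,\qquad u_V\stackrel{x\simeq1}{\sim}(1-x)^3\,,\qquad \lim_{x\to1}d_V/u_V=\tfrac15\,, \tag{11}
$$

the last being the familiar helicity-retention value [18]. The quark+diquark results of Ref. [8] are $0.687(5)$, $(1-x)^3$ and $0.230(55)$.

A Hartree state does not have sharp total momentum, so identifying $x$ with $p^+/\langle P^+\rangle$ is part of the mean-field approximation. For orbitals like those in Eq. (10), this step is unnecessary when treating moments. If $F_p$ conserves $P^+$ and is invariant under longitudinal boosts, then $\langle(p^+)^n\rangle_{\bar f}=\langle(P^+)^n\rangle\langle x^n\rangle_{\bar f}$, and the first factor cancels from flavour ratios. The limits below then hold for every convergent moment with longitudinal momentum exactly conserved. The total transverse momentum is still averaged over.

**5. Limits on $\bar d/\bar u$.** For every independent-particle proton, every $F_p$ and every antiquark state $p$,

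$$
\tfrac12N_u\le N_d\le\Lambda N_u\,, \tag{12}
$$

where

$$
\Lambda=\frac{2251+\sqrt{186705}}{1949}=1.3766\ldots \tag{13a}
$$

If the orbitals have opposite definite helicities and $F_p$ conserves the emitter's helicity, as in Eq. (4), then one may take

$$
\Lambda=17/13=1.3076\ldots \tag{13b}
$$

For an unpolarised SU(6) proton and arbitrary $F_p$, one may take

$$
\Lambda=8/7=1.1428\ldots \tag{13c}
$$

Each value is attained within its class of amplitudes.

The lower limit follows from isospin. Adding a $u$-quark to a proton gives isospin 1, whereas adding a $d$-quark gives isospin 1 and 0 with equal weight. The positive form in Eq. (3) commutes with isospin, so $2N_d-N_u$ is the squared norm of the isoscalar state.

For the upper limit, it suffices to treat the state $\chi$, because Eq. (12) is preserved by mixing. Complete $\uparrow,\downarrow$ to a basis of $\mathfrak h$ with states $e,e',\ldots$. Denote by $(l\to ns)$ the component of $F_p$ in which an emitter in $l$ recoils into $n$ and the sea quark occupies $s$.

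By feature (*i*) of Sect. 3, $(\uparrow\to\uparrow s)+(\downarrow\to\downarrow s)$ produces no five-quark state. Hence, every component $(\uparrow\to\uparrow s)$ may be eliminated. Furthermore, permutations preserve the occupation number of each basis state, so amplitudes that lead to different occupations do not interfere.

The infinite-dimensional problem thus separates into copies of the channels in Table 1. They are labelled by the number of quarks outside the valence orbitals. In class 2, only $I$ and $S_f$ survive, and the parts symmetric $(+)$ and antisymmetric $(-)$ in the two outer states decouple.

*Table 1. The terms of Eq. (7), in units of $1/18$. Pairs list $f=(u,d)$. For complex amplitudes, $\alpha^2$ means $|\alpha|^2$ and $\alpha\beta$ means ${\rm Re}\,\alpha^*\beta$. Class 2 pair states are unit normalised.*

| | amplitude | $I$ | $Q$ | $S_f$ | $R_f$ | $C_f$ | $J_f$ |
|---|---|---|---|---|---|---|---|
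| 2a$_\pm$ | $\alpha(\uparrow\to ee')_\pm$ | $12\alpha^2$ | 0 | $\pm(10,2)\alpha^2$ | 0 | 0 | 0 |
| 2b$_\pm$ | $\alpha(\downarrow\to ee')_\pm$ | $6\alpha^2$ | 0 | $\pm(2,4)\alpha^2$ | 0 | 0 | 0 |
| 1a | $\alpha(\downarrow\to e\uparrow)+\beta(\downarrow\to\uparrow e)$ | $6\alpha^2+6\beta^2$ | $-3\beta^2$ | $(4,8)\alpha\beta$ | $(5,1)\alpha^2$ | $-(1,2)\alpha\beta$ | 0 |
| 1b | $\alpha(\uparrow\to e\downarrow)+\beta(\uparrow\to\downarrow e)$ | $12\alpha^2+12\beta^2$ | $-3\beta^2$ | $(20,4)\alpha\beta$ | $(2,4)\alpha^2$ | $-(1,2)\alpha\beta$ | 0 |
| 1c | $\alpha(\uparrow\to e\uparrow)+\beta(\downarrow\to\downarrow e)+\gamma(\downarrow\to e\downarrow)$ | $12\alpha^2+6\beta^2+6\gamma^2$ | 0 | $(4,8)\beta\gamma$ | $(5,1)\alpha^2-(2,4)\alpha\gamma$ | $(5,1)\alpha\beta$ | 0 |
| 0a | $\alpha(\downarrow\to\uparrow\uparrow)$ | $6\alpha^2$ | $-3\alpha^2$ | $(2,4)\alpha^2$ | $(5,1)\alpha^2$ | $-(1,2)\alpha^2$ | $(-4,1)\alpha^2$ |
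| 0b | $\alpha(\downarrow\to\downarrow\uparrow)+\beta(\downarrow\to\uparrow\downarrow)$ | $6\alpha^2+6\beta^2$ | $-3\beta^2$ | $(4,8)\alpha\beta$ | $(5,1)\alpha^2$ | $-(1,2)\alpha\beta$ | 0 |
| 0c | $\alpha(\downarrow\to\downarrow\downarrow)+\beta(\uparrow\to\downarrow\uparrow)$ | $6\alpha^2+12\beta^2$ | $-3\beta^2$ | $(2,4)\alpha^2$ | $(5,1)\beta^2-(2,4)\alpha\beta$ | $(5,1)\alpha\beta$ | $(-4,1)\beta^2$ |
| 0d | $\alpha(\uparrow\to\downarrow\downarrow)$ | $12\alpha^2$ | $-3\alpha^2$ | $(10,2)\alpha^2$ | $(2,4)\alpha^2$ | $-(1,2)\alpha^2$ | 0 |

Every entry follows on inserting Eq. (9) into Eq. (7). For instance, channel 1b has $L^\downarrow=\alpha|e\rangle\langle{\uparrow}|$ and $L^e=\beta\sigma^-$, so that

$$
\begin{aligned}
Q&=\beta^2\langle\sigma_1^+\sigma_3^-\rangle\,,& S_f&=2\alpha\beta\,\langle(\Pi^f\Pi^\uparrow)_3\rangle\,,\\
R_f&=\alpha^2\langle(\Pi^f\Pi^\downarrow)_1\Pi_3^\uparrow\rangle\,,\quad& C_f&=\alpha\beta\,\langle(\Pi^f\sigma^+)_1\sigma_3^-\rangle\,.
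\end{aligned}
$$

Substitution into Eq. (6) gives Table 2.

*Table 2. Contributions to $U=27N_u$ and $D=27N_d$, and the largest value of $D/U$ in each channel.*

| | $U$ | $D$ | $\max D/U$ |
|---|---|---|---|
| 2a$_\pm$ | $(36\pm10)\alpha^2$ | $(36\pm2)\alpha^2$ | $17/13$ |
| 2b$_\pm$ | $(18\pm2)\alpha^2$ | $(18\pm4)\alpha^2$ | $11/10$ |
| 1a, 0b | $43\alpha^2+27\beta^2+6\alpha\beta$ | $23\alpha^2+27\beta^2+12\alpha\beta$ | $65/64$ |
| 1b | $46\alpha^2+45\beta^2+22\alpha\beta$ | $56\alpha^2+45\beta^2+8\alpha\beta$ | Eq. (13a) |
| 1c | $61\alpha^2+18\beta^2+18\gamma^2-10\alpha\beta-10\alpha\gamma+4\beta\gamma$ | $41\alpha^2+18\beta^2+18\gamma^2-2\alpha\beta-20\alpha\gamma+8\beta\gamma$ | $<5/4$ |
| 0a | $72\alpha^2$ | $36\alpha^2$ | $1/2$ |
| 0c | $20\alpha^2+86\beta^2-20\alpha\beta$ | $22\alpha^2+46\beta^2-22\alpha\beta$ | $11/10$ |
| 0d | $67\alpha^2$ | $71\alpha^2$ | $71/67$ |

The last column is immediate in the one-amplitude channels. In channels 1a/0b, 0c and 1c, respectively, it follows from

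$$
\begin{aligned}
65U-64D&=27(7\alpha-\beta)^2\,,\\
11U-10D&=486\,\beta^2\,,\\
5U-4D&=6(\beta-\gamma)^2+12(\beta-\tfrac74\alpha)^2+12(\gamma+\tfrac54\alpha)^2+\tfrac{171}2\alpha^2\,.
\end{aligned} \tag{14}
$$

In channel 1b, $U$ is positive definite, so the maximum is the larger root of

$$
\det(\Lambda U-D)=(46\Lambda-56)(45\Lambda-45)-(11\Lambda-4)^2=1949\Lambda^2-4502\Lambda+2504=0\,. \tag{15}
$$

This root is Eq. (13a). It exceeds every other entry in the last column and is attained by the corresponding eigenvector, which proves the general limit.

If helicity is conserved, then $\beta=0$ in channel 1b, whose ratio becomes $28/23<17/13$. The maximum is now reached in channel 2a$_-$, proving Eq. (13b).

For an SU(6) proton, the averaged forms are invariant under SU(2) rotations of the two orbitals. The three classes are treated as follows.

- In class 0, each member of the mixture has $D/U\le11/10$.
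- In class 2, averaging 2a and 2b gives $(U,D)=(27\pm6,\,27\pm3)\alpha^2$. The largest ratio is $24/21=8/7$.
- In class 1, the amplitudes split into an SU(2) scalar and vector. By Schur's lemma, these do not interfere and all vector components have the same form. The scalar is channel 1c with $\alpha=\gamma$, $\beta=0$, for which $(U,D)=(69,39)\alpha^2$. The vector form is the mean of 1a and 1b:

$$
2U=89\alpha^2+72\beta^2+28\alpha\beta\,,\qquad 2D=79\alpha^2+72\beta^2+20\alpha\beta\,. \tag{16}
$$

Since $2(8U-7D)=159\alpha^2+72\beta^2+84\alpha\beta$ is positive definite, Eq. (13c) follows.

Two checks are available. First, each channel of class 0 contains at most one isoscalar state, so $2D-U$ must be a perfect square. In channels 0a–0d, it equals $0$, $3(\alpha+3\beta)^2$, $6(2\alpha-\beta)^2$ and $75\alpha^2$.

Second, consider the spin-independent and $\vec\sigma\cdot\vec\sigma$ vertices of Ref. [15], with an excited recoil quark and a ground-state sea quark. By the SU(2) Fierz identity, they combine the scalar, $(69,39)$, and a Cartesian vector component, $(89,79)$, with weights $(\tfrac14,\tfrac34)$ and $(\tfrac94,\tfrac34)$, respectively. Multiplying by the normalisation used therein, $64/3$, one obtains $(1792,1472)$ and $(4736,3136)$. These are the entries in Ref. [15, Table I].

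**6. DF evolution.** Suppose that further partons are generated by leading-order DGLAP evolution [19] with any positive effective charge, as in the all-orders scheme [11] without the term added in Eq. (1). Then

$$
\bar u=\bar u_1+s\,,\qquad \bar d=\bar d_1+s\,.
$$

Here, $\bar u_1,\bar d_1$ are the primary distributions evolved with the nonsinglet kernel, and $s\ge0$ is the flavour-symmetric sea produced by later splittings.

The nonsinglet evolution operator is a convolution with a probability distribution, so it preserves $\Lambda\bar u_1-\bar d_1\ge0$. Thus, at every higher scale,

$$
\frac{\bar d(x;\zeta)}{\bar u(x;\zeta)}\le1+(\Lambda-1)\,w(x;\zeta)\,,\qquad w=\frac{\bar u_1}{\bar u}\le1\,. \tag{17}
$$

The same holds for ratios of moments.

Nonsinglet evolution also conserves particle number, and $s$ cancels from $\bar d-\bar u$. Let $P_5\le1$ be the probability of the primary five-quark component with a light pair. Equation (12) entails $N_d-N_u\le[(\Lambda-1)/(\Lambda+1)](N_d+N_u)$, so

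$$
\int_0^1dx\,[\bar d(x;\zeta)-\bar u(x;\zeta)]\le\frac{\Lambda-1}{\Lambda+1}\,P_5\,. \tag{18}
$$

This limit is independent of $\zeta$ and of how $x$ is identified.

**7. Diquark correlations.** The proton of Ref. [8] is correlated and lies outside the class of Sect. 4. Two statements can be made about correlated states.

The first concerns $I$ and $S_f$, the terms that involve no spectator. These are the only terms fixed by the valence DFs alone. If $F_p$ respects light-front boosts, rotations about the longitudinal axis and light-front parity, then for any $\psi$ they contribute

$$
\bar f=K_0\otimes(u_V+d_V)+K_1\otimes f_V\,,\qquad|K_1|\le K_0/3\,. \tag{19}
$$

The inequality holds pointwise because the weights in Eq. (6) are 6 and 2, and exchange is unitary.

Suppose $\rho(x)=d_V/u_V\ge r$ for all $x$. Number conservation requires $r\le1/2$. Moreover, $\rho\le2$: only an isovector spectator pair can accompany the $d$-quark, and it accompanies $d$ and $u$ in the ratio $2:1$. From Eq. (19),

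$$
\Lambda\bar u-\bar d\ge K_0\otimes\Big\{u_V\big[(\Lambda-1)(1+\rho)-\tfrac13|\Lambda-\rho|\big]\Big\}\,.
$$

Choose $\Lambda=(3+2r)/(2+3r)\ge8/7$. For $\rho\le\Lambda$, the square bracket equals $[\Lambda(2+3\rho)-(3+2\rho)]/3\ge0$. For $\rho>\Lambda$, its first term is at least $2/7$ and its second at most $2/7$. Therefore, this part of the sea obeys

$$
\frac{\bar d}{\bar u}\le\frac{3+2r}{2+3r}\,. \tag{20}
$$

Equation (20) links the two observables studied in Ref. [8]. The pseudovector diquarks that keep $d_V/u_V$ away from zero also reduce the largest asymmetry available from these terms. Taking $r$ to be the endpoint value found there, $0.230(55)$, gives $1.29(4)$.

The second statement is that Eq. (13) cannot be extended to all wave functions. Let $a,b,c,e$ be orthonormal orbitals, and take

$$
\psi\propto{\rm Sym}\,[(u_ad_b-d_au_b)\,u_c]\,,\qquad F_p|l\rangle=\eta_l\,|e\rangle|l\rangle\,,\qquad\eta_{a,b,c}=(1,1,-1)\,. \tag{21}
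$$

With $a,b$ the two spin states of one spatial orbital, this is a scalar diquark plus a bystander in a different orbital.

Here, $I=1$ and $Q=S_f=C_f=J_f=0$. Also, $R_f$ is the mean of $\eta_i\eta_j\langle\Pi_i^fP^{\rm flavour}_{ij}\rangle$ over the six ordered pairs of occupied orbitals. The two orderings within the diquark each give $-1/2$ for either flavour. The four pairs involving the bystander each give $-1/2$ for $u$ and $0$ for $d$. Hence,

$$
R_u=-\tfrac12\,,\qquad R_d=-\tfrac16\,,\qquad N_d/N_u=13/3\,. \tag{22}
$$

This amplitude is only an illustration, but it proves that valence correlations can lift the limits through the spectator terms.

**8. Asymmetry of the light sea.** Inserting the measured integral, $0.118(12)$ [1], into Eq. (18) yields Table 3.

*Table 3. Largest asymmetry available from primary splitting, and the five-quark probability needed to reproduce the measured integral.*

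| class | $\Lambda$ | limit on $\int(\bar d-\bar u)$ | required $P_5$ |
|---|---|---|---|
| SU(6) | $8/7$ | $P_5/15$ | $\ge1.77(18)$ |
| helicity conserving | $17/13$ | $2P_5/15$ | $\ge0.89(9)$ |
| any independent-particle proton | $1.377$ | $0.1585\,P_5$ | $\ge0.74(8)$ |

The SU(6) case is excluded at four standard deviations, whatever the coupling, propagator or vertices. In the other cases, the proton must be predominantly a five-quark state even if every pair is produced in the most favourable channel.

The six values of $\bar d/\bar u$ in Ref. [2] range from $1.338$ to $1.645$. All exceed Eqs. (13b) and (13c), and five exceed Eq. (13a). Given their correlated uncertainties, of order $0.1$, these points alone do not exclude Eqs. (13a) and (13b) when $w=1$. However, that value would require the entire sea at $\zeta^2\approx30\,{\rm GeV}^2$ to be primary. With $w\le1/2$, Eq. (17) gives $\bar d/\bar u<1.19$.

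One may also compare directly with Eq. (1). The DFs it produces have light-sea $x^3$-moments of $0.028\%$ for $d$ and $0.019\%$ for $u$ at $\zeta=3.1\,$GeV [12, Table 2]. Their ratio is $1.47$, and exceeds $1.41$ after allowing for rounding. The fitted term therefore generates a larger asymmetry than primary Pauli exchange can produce in any independent-particle proton. That includes the state in Eq. (10), which matches the valence benchmarks of Ref. [8].

**9. Summary and Perspective.** Antisymmetrising the five-quark state, we expressed the Pauli correction to primary gluon splitting through six matrix elements of the valence wave function [Sect. 3]. Colour gives exchange with a spectator the opposite weight to that expected from state counting. For independent-particle protons, we maximised $\bar d/\bar u$ over all orbitals and amplitudes, obtaining $1.377$ in general, $17/13$ with helicity conservation, and $8/7$ with SU(6) symmetry [Sect. 5]. These limits persist under evolution and constrain the Gottfried defect [Sect. 6]. They exclude the mechanism in an SU(6) proton, and otherwise demand a dominant five-quark component [Sect. 8].

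The analysis does not explain the observed asymmetry, and it has two boundaries. For correlated protons, including that of Ref. [8], only the spectator-free terms are bounded [Sect. 7]. In addition, exchange in Fock states containing further gluons or pairs has not been treated. A Pauli explanation with a moderate five-quark probability must draw on valence correlations or on those higher states.

The first possibility can now be tested without a blocking parameter. It requires evaluating Eqs. (4), (6) and (7) with the light-front projection of a solution of the Faddeev equation. Such a calculation would show whether the diquark correlations that shape $d_V/u_V$ can also produce the excess of $\bar d$ over $\bar u$.
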